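\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CPo}{\mathbb{C}P^1}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}

\title[Lefschetz Fibrations with Five Singular Fibers]{Shimura Curves and Genus Two Lefschetz Fibrations with Five Singular Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

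\begin{document}

\begin{abstract}
We construct a genus two Lefschetz fibration with five singular fibers over the surface of genus two. This settles the last open case, for bases of genus at least two, of Korkmaz and Ozbagci's problem of finding the least number of singular fibers in a Lefschetz fibration. We also determine, for every base genus, the possible numbers of singular fibers in a genus two Lefschetz fibration whose vanishing cycles all separate. All of our examples are holomorphic.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KO}, Korkmaz and Ozbagci studied the least number $N(g,h)$ of singular fibers in a relatively minimal genus $g$ Lefschetz fibration over the closed surface of genus $h$, assuming that there is at least one. Equivalently, $N(g,h)$ is the length of the shortest nonempty product of positive Dehn twists about essential curves on a genus $g$ surface which is also a product of $h$ commutators. They proved that $N(1,h)=12$ for all $h$, and that $N(g,h)=1$ exactly when $g\geq 3$ and $h\geq 2$. For bases of genus at least two this left only fibers of genus two, where they showed that $5\leq N(2,h)\leq 8$.

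All but one of the numbers $N(2,h)$ have since been found. Ozbagci's lower bound \cite{Oz} and an example of Xiao \cite{X} give $N(2,0)=7$ (see also \cite{BK}). Stipsicz and Yun proved that $N(2,1)=7$ \cite{SY}. Monden proved that $N(2,h)=5$ for $h\geq 3$, and that $N(2,2)$ is $5$ or $6$ \cite{Mo}. Our aim is to decide this remaining case.

\begin{theorem}\label{t:main}
There is a relatively minimal holomorphic Lefschetz fibration of genus two over a closed Riemann surface of genus two with exactly five singular fibers. Hence $N(2,2)=5$, and for every $h\geq 2$,
\[
N(1,h)=12,\qquad N(2,h)=5,\qquad N(g,h)=1\quad (g\geq 3).
\]
\end{theorem}

In a genus two fibration with five singular fibers, every vanishing cycle must separate. Our construction produces such fibrations for all the numerical data that can occur.

\begin{theorem}\label{t:main2}
Let $s\geq 1$ and $h\geq 0$. There is a relatively minimal genus two Lefschetz fibration over the closed surface of genus $h$ with exactly $s$ singular fibers, all of them reducible, if and only if
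\[
s\equiv 0 \pmod 5\qquad\text{and}\qquad s\leq 10(h-1).
\]
Whenever such a fibration exists, there is a holomorphic one.
\end{theorem}

In terms of the genus two mapping class group, Theorem \ref{t:main2} says that the least commutator length of a product of $5k$ positive Dehn twists about essential separating curves is $\lceil k/2\rceil+1$.

The construction has three steps. First we describe a compact Shimura curve in the moduli space of principally polarized abelian surfaces. It is a sphere with cone points of orders $2,2,2,3$, and it meets the locus of products of elliptic curves with total multiplicity $\frac12+\frac13=\frac56$. Next we pass to a branched cover of degree $6k$ which unwraps the cone points, so that there are $5k$ intersection points. Finally we take the family of theta divisors over this cover. In the last step there is an obstruction in $\Z/2$, because the monodromy of the Shimura curve is defined only up to sign. We show that it vanishes for the curve of discriminant $10$.

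Several ingredients come from earlier work. Families of genus two curves with quaternionic multiplication of discriminants $6$ and $10$ were written down by Hashimoto and Murabayashi \cite{HM} and by Baba and Granath \cite{BG}. The mechanism by which the full Atkin--Lehner quotient of such a Shimura curve maps to the moduli space is due to Rotger \cite{R}, and the orbifold we use is described by Elkies in \cite{El}. The inequality in Theorem \ref{t:main2} comes from combining an argument of Endo and Kotschick \cite{EK}, whose general bound reads $s\leq 30(h-1)$ in this case, with Matsumoto's signature formula \cite{Ma}. For holomorphic fibrations it is the Arakelov inequality, and it is well known that unramified covers of quaternionic Shimura curves attain it (see \cite{VZ}). Those covers have $s$ divisible by $10$. What is new here is the construction, in the least possible base genus, when $s$ is an odd multiple of $5$. We make no claim about $N(g,0)$ or $N(g,1)$ for $g\geq 3$.

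The paper is arranged as follows. In section \ref{s:fibrations} we fix conventions, prove the necessary conditions, and explain how a period map gives a Lefschetz fibration. In section \ref{s:curve} we construct the Shimura curve and compute the properties that we need. In section \ref{s:covers} we build the branched covers. Theorems \ref{t:main} and \ref{t:main2} are proved in section \ref{s:construction}.

\section{Genus two Lefschetz fibrations}\label{s:fibrations}

\subsection{Conventions}

All Lefschetz fibrations have closed, connected, oriented fiber and base, are relatively minimal, and have one critical point in each singular fiber. A genus two fibration has \emph{type} $(n,s)$ if it has $n$ nonseparating and $s$ separating vanishing cycles. A singular fiber is reducible exactly when its vanishing cycle separates. In that case it consists of two tori of square $-1$ meeting once.

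Let $\Mod_2$ be the mapping class group of the closed genus two surface. A fibration of type $(n,s)$ over a base of genus $h$ exists if and only if some product of $n$ nonseparating and $s$ essential separating positive Dehn twists is a product of $h$ commutators in $\Mod_2$. The abelianization of $\Mod_2$ is $\Z/10$. A nonseparating twist maps to $1$ and a separating twist maps to $2$ \cite[Chapter 5]{FM}. Therefore
\begin{equation}\label{e:congruence}
n+2s\equiv 0\pmod{10}.
\end{equation}
The Euler characteristic and signature of the total space $X$ are
\begin{equation}\label{e:invariants}
e(X)=4(h-1)+n+s,\qquad \sigma(X)=-\frac{3n+s}{5},
\end{equation}
where the second formula is Matsumoto's \cite{Ma}.

\subsection{The upper bound}

The following argument is that of \cite{EK}, with the signature given by \eqref{e:invariants}.

\begin{proposition}\label{p:bound}
If there is a fibration of type $(0,s)$ with $s\geq 1$ over a base of genus $h$, then $5$ divides $s$ and $s\leq 10(h-1)$.
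\end{proposition}

\begin{proof}
The divisibility is \eqref{e:congruence}. Choosing one component of each singular fiber gives $s$ disjoint surfaces of square $-1$, so $b_2^-(X)\geq s$. The kernel of the map from $\pi_1(X)$ to the fundamental group of the base is the image of the fundamental group of a fiber, so $b_1(X)\leq 2h+4$. Hence
\[
4(h-1)+s=e(X)=2-2b_1(X)+2b_2^-(X)+\sigma(X)\geq 2-(4h+8)+2s-\frac s5,
\]
which simplifies to $\frac45 s\leq 8(h-1)+10$.

Suppose $h\geq 1$. Pulling the fibration back to a connected unbranched cover of the base of degree $d$ multiplies both $s$ and $h-1$ by $d$. Thus $\frac45 ds\leq 8d(h-1)+10$ for every $d$, and so $s\leq 10(h-1)$. In particular $h=1$ does not occur. Neither does $h=0$, since the fiber sum with a trivial bundle over the torus would give an example with $h=1$.
\end{proof}

\subsection{Fibrations from period maps}

Let $\HH$ be the upper half plane. Let $\HH_2$ be the Siegel space of symmetric complex $2\times 2$ matrices $Z=(z_{ab})$ with positive definite imaginary part. A matrix $M=\left(\begin{smallmatrix}M_1&M_2\\ M_3&M_4\end{smallmatrix}\right)\in\Sp_4(\R)$ acts on $\HH_2$, with automorphy factor $J$, by
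\[
M\cdot Z=(M_1Z+M_2)(M_3Z+M_4)^{-1},\qquad J(M,Z)=\det(M_3Z+M_4).
\]
For $Z\in \HH_2$ let $A_Z=\C^2/(\Z^2+Z\Z^2)$. Let $\Theta_Z\subset A_Z$ be the zero divisor of the theta function
\[
\theta(w,Z)=\sum_{\nu\in(\Z+\frac12)^2}\exp\left(\pi i\,\nu^TZ\nu+2\pi i\,\nu^T\left(w+(\tfrac12,\tfrac12)\right)\right).
\]
This is a symmetric divisor which defines the principal polarization of $A_Z$. Let $D_0\subset\HH_2$ be the set of diagonal matrices, and let $D$ be the union of its translates under $\Sp_4(\Z)$. We use the following classical facts. See \cite[Section 11.8]{BL} for the first, and \cite{I} or \cite[Section 9]{K} for the second.

\begin{theorem}\label{t:classical}
\leavevmode
\begin{enumerate}
\item If $Z\notin D$ then $\Theta_Z$ is a smooth curve of genus two. If $Z\in D$ then $\Theta_Z$ is the union of two elliptic curves meeting transversely in one point.
\item There is a holomorphic function $\chi_{10}$ on $\HH_2$ with divisor $2D$ such that $\chi_{10}(M\cdot Z)=J(M,Z)^{10}\chi_{10}(Z)$ for all $M\in\Sp_4(\Z)$.
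\end{enumerate}
\end{theorem}

The translates of $D_0$ correspond to the unordered splittings of the symplectic lattice $\Z^4$ into two orthogonal unimodular summands of rank two. At a point of $D$ the splitting is determined by the two components of $\Theta_Z$. Hence distinct translates are disjoint, and they are the connected components of $D$. The stabilizer of a component preserves or exchanges the two corresponding summands.

\begin{lemma}\label{l:theta}
Let $C$ be a closed Riemann surface with universal cover $\widetilde C$. Let $\rho\colon\pi_1(C)\to\Sp_4(\Z)$ be a homomorphism, and let $P\colon\widetilde C\to\HH_2$ be a $\rho$-equivariant holomorphic map which is transverse to $D$. Then there is a holomorphic genus two Lefschetz fibration over $C$ whose critical values are the points of $P^{-1}(D)/\pi_1(C)$. All of its singular fibers are reducible.
\end{lemma}

\begin{proof}
An element $M\in\Sp_4(\Z)$ induces an isomorphism of polarized abelian surfaces $A_Z\to A_{M\cdot Z}$. By the theta transformation formula, it carries $\Theta_Z$ to the translate of $\Theta_{M\cdot Z}$ by a two-torsion point which depends holomorphically on $Z$. Composing with this translation gives an affine isomorphism which takes $\Theta_Z$ to $\Theta_{M\cdot Z}$. It is the only such affine map with the given linear part, because no nonzero translation preserves the divisor of a principal polarization. By this uniqueness, the affine maps define an action of $\Sp_4(\Z)$ on the family $\Theta=\bigcup_Z\Theta_Z$ over $\HH_2$. Set
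\[
X=(P^*\Theta)/\pi_1(C).
\]
Then $X\to C$ is proper, and its fibers are described by Theorem \ref{t:classical}(1). At a smooth point of a fiber, $X$ is smooth and the projection is a submersion.

It remains to examine the nodes. Using the action we may assume that $P(0)\in D_0$, where $t$ is a local coordinate on $\widetilde C$. On $D_0$ we have $\theta(w,Z)=\vartheta(w_1,z_{11})\vartheta(w_2,z_{22})$, where $\vartheta$ is the odd Jacobi theta function. This function has a simple zero at the origin, so the node is at $w=0$. At that point
\[
\frac{\partial^2\theta}{\partial w_1^2}=\frac{\partial^2\theta}{\partial w_2^2}=0,\qquad \frac{\partial^2\theta}{\partial w_1\partial w_2}\neq 0.
\]
Differentiating the series shows that $\partial\theta/\partial z_{ab}$ is a nonzero constant times $\partial^2\theta/\partial w_a\partial w_b$. So the derivative of $\theta(0,P(t))$ at $t=0$ is a nonzero multiple of $dz_{12}/dt$, which is nonzero by transversality. The equation $\theta(w,P(t))=0$ can therefore be solved near the node in the form $t=cw_1w_2+O(|w|^3)$ with $c\neq 0$. Thus $X$ is smooth there and the projection has a nondegenerate critical point. No fiber contains a sphere, so the fibration is relatively minimal.
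\end{proof}

\section{The Shimura curve of discriminant ten}\label{s:curve}

In this section we construct a Fuchsian group $\Gamma$, a central extension $G$ of $\Gamma$ by $\{\pm1\}$ which embeds in $\Sp_4(\Z)$, and an equivariant map $\HH\to\HH_2$. This is a special case of the situation studied in \cite{R}. We work with explicit matrices because we need to know the signs in the extension.

\subsection{Description}

Consider the real matrices
\[
\alpha=\sqrt2\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\beta=\sqrt5\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha\beta=-\beta\alpha=\sqrt{10}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Together with $1$ they span over $\Q$ a quaternion algebra $B\subset M_2(\R)$, with $\alpha^2=2$ and $\beta^2=5$. It is split at infinity and at every prime other than $2$ and $5$. It is ramified at $5$ because $2$ is not a square modulo $5$, and hence also at $2$. So $B$ is a division algebra of discriminant $10$.

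Put $\varphi=(1+\beta)/2$. Then $\varphi^2=\varphi+1$, $\det\varphi=-1$ and $\varphi\alpha=\alpha(1-\varphi)$. It follows that
\[
\OO=\Z\oplus\Z\varphi\oplus\Z\alpha\oplus\Z\alpha\varphi
\]
is an order in $B$. In this basis the form $\tr(xy)$ is $\left(\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}4&2\\2&-4\end{smallmatrix}\right)$, which has determinant $-10^2$. So $\OO$ is a maximal order. Conjugation by $\alpha$ sends $(\alpha,\varphi)$ to $(\alpha,1-\varphi)$, and conjugation by $\beta$ sends $(\alpha,\varphi)$ to $(-\alpha,\varphi)$. Both preserve $\OO$.

Let $G$ be the set of linear maps of $M_2(\R)$ of the form
\[
g(x)=v\,uxu^{-1},\qquad u\in\{1,\alpha,\beta,\alpha\beta\},\quad v\in\OO^\times,\quad \det(vu)>0.
\]
The map $g$ determines $v=g(1)$, and then it determines $u$. The four values of $u$ normalize $\OO$ and form a Klein four-group modulo $\Q^\times$. Therefore $G$ is a group, and it preserves the lattice $\OO$.

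Put $m=|\det u|\in\{1,2,5,10\}$. Then
\begin{equation}\label{e:AR}
g(x)=AxR^{-1},\qquad A=\frac{vu}{\sqrt m}\in\SL_2(\R),\qquad R=\frac{u}{\sqrt m}\in O(2).
\end{equation}
Sending $g$ to the class of $A$ defines a homomorphism $\pi\colon G\to\PSL_2(\R)$. Let $\Gamma=\pi(G)$. If $\pi(g)=1$ then $vu$ is a rational scalar, so $m$ is a square, $u=1$ and $v=\pm1$. Thus the kernel of $\pi$ is the central subgroup $\{\pm1\}$.

Identify $M_2(\R)$ with $\R^4$ by $x\mapsto 10^{-1/4}(x_{11},x_{12},x_{21},x_{22})$. The standard symplectic form becomes
\[
\omega(x,y)=\frac{x_{11}y_{21}+x_{12}y_{22}-x_{21}y_{11}-x_{22}y_{12}}{\sqrt{10}}.
\]
If $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, then the map \eqref{e:AR} becomes the symplectic matrix $\left(\begin{smallmatrix}aR&bR\\cR&dR\end{smallmatrix}\right)$. Hence for $\tau\in\HH$,
\begin{equation}\label{e:action}
g\cdot(\tau I)=\frac{a\tau+b}{c\tau+d}\,I,\qquad J(g,\tau I)=\pm(c\tau+d)^2.
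\end{equation}

\begin{lemma}\label{l:integral}
There is $M\in\Sp_4(\R)$ with $M(\OO)=\Z^4$. In particular $MGM^{-1}\subset\Sp_4(\Z)$.
\end{lemma}

\begin{proof}
From the matrices we compute
\[
\omega(1,\varphi)=\omega(\alpha,\alpha\varphi)=\omega(1,\alpha)=0,\qquad
\omega(1,\alpha\varphi)=\omega(\varphi,\alpha)=\omega(\varphi,\alpha\varphi)=-1.
\]
So $\omega$ is integral and unimodular on $\OO$. Let $M$ send a symplectic basis of $\OO$ to the standard basis.
\end{proof}

Fix such an $M$, and define a holomorphic map $j\colon\HH\to\HH_2$ by $j(\tau)=M\cdot(\tau I)$. By \eqref{e:action},
\begin{equation}\label{e:equivariant}
j(\pi(g)\tau)=(MgM^{-1})\cdot j(\tau)\qquad\text{for all } g\in G.
\end{equation}

\subsection{Properties of the groups $\Gamma$ and $G$}

The elements of $G$ with $u=1$ form the group $\OO^1$ of units of determinant one, acting by left multiplication. Let $\Gamma^1=\pi(\OO^1)$. Eichler's formulas \cite[Chapter IV]{V} say that for a maximal order of discriminant $10$ the group $\Gamma^1$ is a cocompact Fuchsian group, and that $\Gamma^1\backslash\HH$ is a sphere with exactly four cone points, each of order three. The first assertion of the next proposition is in \cite{El}.

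\begin{proposition}\label{p:group}
The orbifold $\Gamma\backslash\HH$ is a sphere with four cone points $q_1,q_2,q_3,q_4$, of orders $2,2,2,3$. They can be labelled so that the following holds. If $g\in G$ and $\pi(g)$ is the involution fixing a point of $\HH$ over $q_i$, then
\[
g^2=-1\quad\text{for } i=1,2,\qquad\qquad g^2=1\quad\text{for } i=3.
\]
\end{proposition}

\begin{proof}
Since $\varphi$ is a unit of determinant $-1$, all four values of $u$ occur in $G$. So $\Gamma^1$ is normal in $\Gamma$ with quotient $(\Z/2)^2$, and the three nontrivial cosets correspond to $u=\alpha,\beta,\alpha\beta$. This quotient acts faithfully and holomorphically on the sphere $\Gamma^1\backslash\HH$. Each of its three involutions has two fixed points, which form one orbit, and all other orbits are free. Let $q_1,q_2,q_3\in\Gamma\backslash\HH$ be the images of the fixed points for $u=\alpha,\beta,\alpha\beta$ respectively.

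If one of these fixed points were a cone point of $\Gamma^1\backslash\HH$, then $\Gamma$ would contain a rotation of order six. For such an element $(\tr A)^2=3$, that is, $(\tr vu)^2=3m$. This is impossible, since $\tr vu$ is an integer and $m\in\{1,2,5,10\}$. Thus $q_1,q_2,q_3$ have order two. The four cone points of $\Gamma^1\backslash\HH$ form one free orbit, and we let $q_4$ be its image.

If $\pi(g)$ has order two then $A^2=-1$, so $g^2(x)=-xR^{-2}$ by \eqref{e:AR}. For $u=\alpha$ or $\beta$ the matrix $R$ is a reflection, and $g^2=-1$. For $u=\alpha\beta$ it is a rotation through a right angle, so $R^2=-1$ and $g^2=1$.
\end{proof}

From now on we identify $\Gamma\backslash\HH$ with $\CPo$, and we write $m_i$ for the order of $q_i$.

\subsection{Properties of the map $j$}

\begin{lemma}\label{l:notcontained}
The image of $j$ is not contained in $D$.
\end{lemma}

\begin{proof}
Suppose that it is. Then it lies in a single component of $D$, and by \eqref{e:equivariant} this component is preserved by $MGM^{-1}$. Hence a subgroup $H\subset\OO^1$ of index at most two preserves, under left multiplication, a two-dimensional rational subspace $W\subset B$. The group $H$ is not abelian, since its image in $\PSL_2(\R)$ is a cocompact Fuchsian group. Every proper subalgebra of the quaternion division algebra $B$ is commutative, so $H$ spans $B$ over $\Q$. Then $W$ is a nonzero proper left ideal of $B$, which is a contradiction.
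\end{proof}

\begin{proposition}\label{p:intersection}
The map $j$ is transverse to $D$. The set $j^{-1}(D)$ consists of the points of $\HH$ over $q_4$ and over exactly one of $q_1,q_2,q_3$.
\end{proposition}

\begin{proof}
Define
\[
F(\tau)=J(M,\tau I)^{-10}\chi_{10}(j(\tau)).
\]
This holomorphic function is not identically zero by Lemma \ref{l:notcontained}. Theorem \ref{t:classical}(2), the cocycle identity for $J$, and \eqref{e:action} give
\[
F(\pi(g)\tau)=J(g,\tau I)^{10}F(\tau)=(c\tau+d)^{20}F(\tau)\qquad\text{for all } g\in G.
\]
So $F(\tau)\,d\tau^{10}$ is invariant under $\Gamma$.

For $q\in\Gamma\backslash\HH$, let $m(q)\in\{1,2,3\}$ be the order of the stabilizer of a point over $q$. Let $\mu(q)\geq 0$ be the intersection multiplicity of $j$ with $D$ at that point. The order of vanishing of $F$ there is $2\mu(q)$. The orbifold Euler characteristic of $\Gamma\backslash\HH$ is $2-3\cdot\frac12-\frac23=-\frac16$. The valence formula for a ten-fold differential therefore gives $\sum_q 2\mu(q)/m(q)=\frac{10}{6}$. Multiplying by three, we obtain
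\[
3\bigl(\mu(q_1)+\mu(q_2)+\mu(q_3)\bigr)+2\mu(q_4)+6\sum_{m(q)=1}\mu(q)=5.
\]
In nonnegative integers this forces $\mu(q_1)+\mu(q_2)+\mu(q_3)=1$ and $\mu(q_4)=1$, with all other $\mu(q)$ equal to zero.
\end{proof}

\section{Branched Covers}\label{s:covers}

We now construct the Riemann surfaces which will be the bases of our fibrations. Permutations are composed from left to right.

\begin{lemma}\label{l:cover}
Let $1\leq k\leq 2h-2$. There are a closed connected Riemann surface $C$ of genus $h$ and a holomorphic map $p\colon C\to\CPo$ of degree $6k$ which has ramification index exactly $m_i$ at every point over $q_i$, for $i=1,\dots,4$.
\end{lemma}

\begin{proof}
Set $r=2h-2-k$. Suppose we have, in the symmetric group on $6k$ letters, three involutions $a_1,a_2,a_3$ without fixed points, an element $a_4$ of order three without fixed points, and transpositions $t_1,\dots,t_r$. Suppose that they generate a transitive subgroup and that
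\[
a_1a_2a_3a_4t_1\cdots t_r=1.
\]
The Riemann existence theorem then gives a connected cover with the required ramification over the $q_i$ and with $r$ further simple branch points. Its Euler characteristic is $12k-9k-4k-r=2-2h$, as desired. Appending two equal transpositions increases $r$ by two, and $r\equiv k\pmod 2$. So it is enough to treat $r=0$ for $k$ even and $r=1$ for $k$ odd.

Let $k$ be even. Choose distinct transpositions $y,y'\in S_3$. The involutions $(y,0)$, $(y',1)$ and $(\mathrm{id},1)$ generate $S_3\times\Z/2$, and their product has order three. The regular representation of this group gives a cover with $k=2$ and $r=0$, which has genus two. Composing it with a connected unbranched cover of degree $k/2$ handles every even $k$.

Let $k$ be odd. The closed oriented surface of genus $(k+1)/2$ is obtained from a $(2k+2)$-gon by a gluing which identifies all the vertices. Cut the polygon along diagonals into $2k$ triangles. Our letters are the $6k$ pairs consisting of a triangle and one of its sides. Let $a_4$ rotate the sides of each triangle counterclockwise, and let $a_3$ exchange sides which are glued together. The cycles of $a_3a_4$ correspond to the vertices of the triangulated surface. So $a_3a_4$ is a single $6k$-cycle, which gives transitivity.

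Let $t_1$ exchange two letters which are opposite in this cycle. Then $a_3a_4t_1$ has two cycles, both of length $3k$. Label the letters by $\Z/3k\times\Z/2$ so that $(a_3a_4t_1)^{-1}$ is $(x,\epsilon)\mapsto(x+1,\epsilon)$. This permutation equals $a_1a_2$, where
\[
a_1\colon(x,\epsilon)\mapsto(-x,\epsilon+1),\qquad a_2\colon(x,\epsilon)\mapsto(1-x,\epsilon+1).
\]
Both are involutions without fixed points, and $a_1a_2a_3a_4t_1=1$.
\end{proof}

\begin{remark}
Theorem \ref{t:main} uses only the case $k=1$, $h=2$. There one can take
\begin{gather*}
a_1=(14)(23)(56),\qquad a_2=(16)(25)(34),\qquad a_3=(14)(25)(36),\\
a_4=(123)(456),\qquad t_1=(14).
\end{gather*}
\end{remark}

\section{Constructions of Lefschetz Fibrations}\label{s:construction}

\subsection{The construction}

Fix $k$ and $h$ with $1\leq k\leq 2h-2$, and let $p\colon C\to\CPo$ be as in Lemma \ref{l:cover}. Put
\[
S=\CPo\setminus\{q_1,q_2,q_3,q_4\},\qquad C^\circ=p^{-1}(S).
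\]
The surface $C^\circ$ has $3k$ punctures over each of $q_1,q_2,q_3$, and $2k$ punctures over $q_4$. Let $\HH^\circ\subset\HH$ be the preimage of $S$. The regular covering $\HH^\circ\to S$ determines a homomorphism $\psi\colon\pi_1(S)\to\Gamma$. It sends a small loop $\gamma_i$ around $q_i$ to a generator of the stabilizer of a point over $q_i$.

\begin{lemma}\label{l:develop}
The homomorphism $\psi\circ p_*\colon\pi_1(C^\circ)\to\Gamma$ factors through a homomorphism $\bar\rho\colon\pi_1(C)\to\Gamma$. The map $p$ lifts to a $\bar\rho$-equivariant holomorphic map $\tilde p\colon\widetilde C\to\HH$, which is a local biholomorphism at every point over $q_1,\dots,q_4$.
\end{lemma}

\begin{proof}
A small loop around a puncture over $q_i$ is sent by $p_*$ to a conjugate of $\gamma_i^{m_i}$, which lies in the kernel of $\psi$. These loops normally generate the kernel of $\pi_1(C^\circ)\to\pi_1(C)$, and the first claim follows.

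That kernel is the fundamental group of the preimage of $C^\circ$ in $\widetilde C$. So on this preimage $p$ lifts to an equivariant holomorphic map into $\HH^\circ$. Near a point over $q_i$, choose coordinates in which $p$ is $t\mapsto t^{m_i}$ and the quotient map $\HH\to\CPo$ is $z\mapsto z^{m_i}$. In these coordinates the lift is $z=\zeta t$ for a root of unity $\zeta$. Hence it extends across the puncture as a local biholomorphism.
\end{proof}

To obtain a family of curves we must lift the monodromy from $\Gamma$ to $G$. This is where the signs in Proposition \ref{p:group} are used.

\begin{lemma}\label{l:lift}
There is a homomorphism $\rho\colon\pi_1(C)\to G$ with $\pi\circ\rho=\bar\rho$.
\end{lemma}

\begin{proof}
The group $\pi_1(S)$ is free, so $\psi$ lifts to a homomorphism $\tilde\psi\colon\pi_1(S)\to G$. Let
\[
\varepsilon_i=\tilde\psi(\gamma_i)^{m_i}\in\ker\pi=\{\pm1\}.
\]
Since $\varepsilon_i$ is central, $\tilde\psi\circ p_*$ takes the value $\varepsilon_i$ on the loop around each puncture over $q_i$. By Proposition \ref{p:group} we have $\varepsilon_1=\varepsilon_2=-1$ and $\varepsilon_3=1$. The product of these values over all the punctures of $C^\circ$ is therefore
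\begin{equation}\label{e:signs}
(\varepsilon_1\varepsilon_2\varepsilon_3)^{3k}\,\varepsilon_4^{2k}=1.
\end{equation}

In $H_1(C^\circ;\Z/2)$, the only relation among the loops around the punctures is that their sum is zero. So by \eqref{e:signs} there is a character $\eta\colon\pi_1(C^\circ)\to\{\pm1\}$ which agrees with $\tilde\psi\circ p_*$ on all of these loops. The product $\eta\cdot(\tilde\psi\circ p_*)$ is a homomorphism to $G$ which lifts $\psi\circ p_*$ and is trivial on the loops around the punctures. It descends to the required homomorphism on $\pi_1(C)$.
\end{proof}

\begin{proposition}\label{p:existence}
For $1\leq k\leq 2h-2$ there is a holomorphic genus two Lefschetz fibration of type $(0,5k)$ over a closed Riemann surface of genus $h$.
\end{proposition}

\begin{proof}
Let $P=j\circ\tilde p\colon\widetilde C\to\HH_2$. By Lemmas \ref{l:develop} and \ref{l:lift} and equation \eqref{e:equivariant}, it is equivariant for the homomorphism $M\rho M^{-1}\colon\pi_1(C)\to\Sp_4(\Z)$. By Proposition \ref{p:intersection}, $P^{-1}(D)$ consists of the points over $q_4$ and over one of $q_1,q_2,q_3$. At these points $\tilde p$ is a local biholomorphism and $j$ is transverse to $D$, so $P$ is transverse to $D$. Their image in $C$ consists of $2k+3k=5k$ points. Now apply Lemma \ref{l:theta}.
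\end{proof}

\subsection{The number of singular fibers}

\begin{proof}[Proof of Theorem \ref{t:main2}]
The conditions are necessary by Proposition \ref{p:bound}. If they hold, then $s=5k$ with $1\leq k\leq 2h-2$, and Proposition \ref{p:existence} gives a holomorphic fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:existence} with $k=1$ gives a holomorphic genus two fibration with five singular fibers over a base of any genus $h\geq 2$, and in particular of genus two. Conversely, a fibration of type $(n,s)\neq(0,0)$ has $n+2s\geq 10$ by \eqref{e:congruence}, so $n+s\geq 5$. Hence $N(2,h)=5$ for all $h\geq 2$. The values for $g\neq 2$ are those found in \cite{KO}.
\end{proof}

\begin{remark}
By \eqref{e:invariants}, the total space of the fibration in Theorem \ref{t:main} has $e=9$ and $\sigma=-1$. It is thus a complex surface with $c_1^2=15$ and $\chi_h=2$.
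\end{remark}

\begin{remark}
The passage from $\Gamma^1$ to the larger group $\Gamma$ is essential. A cover of $\Gamma^1\backslash\HH$ which unwraps its cone points has degree divisible by three. Its degree over $\Gamma\backslash\HH$ is then divisible by twelve, so it can only give even values of $k$.
\end{remark}

\end{document}
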